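\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\dC}{\mathbb C}
\newcommand{\dF}{\mathbb F}
\newcommand{\dR}{\mathbb R}
\newcommand{\dW}{\mathbb W}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\fj}{\mathfrak j}
\newcommand{\sT}{\mathsf T}
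\newcommand{\be}{\mathbf e}
\newcommand{\CF}{\mathbf 1}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Spherical modules and resolutions of the Weil representation]{Spherical modules and resolutions of the Weil representation in all residue characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit integral basis of the spherical module attached to unramified and almost unramified representations of unitary groups. This removes the assumption of odd residue characteristic from the theorems of Y.~Liu on this module and on the theta correspondence. The main tool, valid for every dual pair of type I and every residue characteristic, is a resolution of the invariants of the Weil representation under congruence subgroups by finite Weil representations. It also gives depth preservation for a large class of dual pairs over dyadic fields.
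\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a nonarchimedean local field whose characteristic is not $2$. Its residue field has cardinality $q$ and characteristic $p$, and $p=2$ is allowed throughout. Let $\varpi$ be a uniformizer and $\psi$ an additive character of conductor $O_F$. A \emph{coefficient ring} is a nonzero commutative algebra $R$ over $R_0\coloneqq\dZ[1/p,\mu_{p^\infty}]$, such as $\dC$ or $\overline\dF_\ell$ with $\ell\neq p$.

Let $E/F$ be the unramified quadratic extension, and let $V\neq0$ be a hermitian space over $E$, of any dimension, with Witt index $s$ and unitary group $H_V$. Choose a maximal integral lattice $\Lambda_V$, with stabilizer $L_V$, and define $\epsilon=\pm1$ by $[\Lambda_V^\vee:\Lambda_V]=q^{1-\epsilon}$. For $r\geq1$, let $G_r$ be the unitary group of the split skew-hermitian space $W_r=E^{2r}$. Let $K_r$ be the stabilizer of $O_E^{2r}$ and $I_r^0\subseteq K_r$ the Siegel parahoric subgroup. The Weil representation gives an action of $K_r\times H_V$ on $\cV=C_c^\infty(V^r,R)$.

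Put $\kappa=q$ if $\epsilon=1$, and $\kappa=-1$ if $\epsilon=-1$. Let $\cV[\kappa]$ be the module of $I_r^0$-invariant vectors on which the Iwahori--Hecke operator of the long simple reflection acts by $\kappa$; see Section \ref{s:spherical}. The \emph{spherical module} is
\[
\cS_{W_r,V}\coloneqq\cV[\kappa]^{L_V}.
\]
It is a module over $\cH_V\coloneqq R[L_V\backslash H_V/L_V]$. For $R=\dC$ and $\dim V$ even, it was introduced by Liu \cite{Liu22}. He showed that the unramified or almost unramified Hecke algebra $\cH^\epsilon_{W_r}$ of $G_r$ also acts on it, and that its annihilator in $\cH^\epsilon_{W_r}\otimes\cH_V$ is an explicit ideal $\cI_{W_r,V}$.

For a partition $\lambda$ with at most $s$ parts, put $\phi_\lambda\coloneqq\sum_\Lambda\CF_{\Lambda^r}$, where $\Lambda$ runs over the maximal integral lattices such that $(\Lambda+\Lambda_V)/\Lambda_V$ has type $\lambda$. By the Cartan decomposition, $\phi_\lambda$ is the image of $\CF_{\Lambda_V^r}$ under a double coset in $\cH_V$.

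\begin{theorem}\label{th:main}
The following hold for every $q$.
\begin{enumerate}
\item For every coefficient ring $R$, the functions $\phi_\lambda$, where $\lambda$ has at most $\min\{r,s\}$ parts, form an $R$-basis of $\cS_{W_r,V}$. In particular, $\CF_{\Lambda_V^r}$ generates $\cS_{W_r,V}$ over $\cH_V$.
\item If $R=\dC$, then the functions $\CF_{\Lambda^r}$, with $\Lambda$ a maximal integral lattice, span $\cV[\kappa]$. If $r\geq s$, then they form a basis of $\cV[\kappa]$ for every $R$.
\item If $R=\dC$ and $\dim V$ is even, then $\cS_{W_r,V}$ is free of rank one over $(\cH^\epsilon_{W_r}\otimes\cH_V)/\cI_{W_r,V}$, with generator $\CF_{\Lambda_V^r}$.
\end{enumerate}
\end{theorem}

Suppose that $\dim V=2r$ and $\epsilon=-1$, and take $\sigma\in(\dC/\frac{\pi i}{\log q}\dZ)^{r-1}$. As in \cite{Liu22}, let $\pi^{(\sigma,1/2)}_{W_r,-}$ be the almost unramified representation of $G_r$ with parameter $(\sigma,\frac12)$, that is, the constituent of the corresponding unramified principal series that has a $\kappa$-eigenvector. Let $\pi_V^\sigma$ be the $L_V$-spherical representation of $H_V$ with parameter $\sigma$.

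\begin{theorem}\label{th:theta}
For every $q$, the theta lifting of $\pi^{(\sigma,1/2)}_{W_r,-}$ to $V$ is isomorphic to $\pi_V^\sigma$.
\end{theorem}

These results come from a theorem on arbitrary dual pairs. Let $(G,H)$ be an irreducible dual pair of type I, formed by the isometry groups of spaces $W$ and $V$, and let $\cV$ be its Weil representation with coefficients in $R$. In Section \ref{s:norms} we recall additive norms $\gamma$, their duals $\gamma^*$, and \emph{even} norms, which generalize even lattices. For $\delta\geq0$, let $\cB_\delta(V)$ be the set of even norms $\gamma$ on $V$ with $\gamma^*\leq\gamma+\delta$. It is nonempty for $\delta=\val(2)$. We call $V$ \emph{tame} if $\cB_0(V)\neq\emptyset$, in which case $\cB_0(V)$ is the Bruhat--Tits building of $H$. Every space is tame if $p$ is odd. For all $p$, the following are tame: hermitian and skew-hermitian spaces for unramified $E/F$, symplectic spaces, and quadratic spaces of even dimension with unramified discriminant.

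Choose $\delta$ with $\cB_\delta(V)\neq\emptyset$, and a norm $\alpha$ on $W$ such that $\alpha+\delta$ is even. Put
\[
J_\alpha\coloneqq\{g\in G\mid\alpha(gw-w)>\alpha^*(w)\text{ for all }w\neq0\}.
\]
As $\alpha$ varies, these compact open subgroups form a neighborhood basis of $1$. Each $\gamma\in\cB_\delta(V)$ determines an isotropic lattice $A_\gamma$ in the ambient symplectic space, with a canonical lift to the Heisenberg group. The invariants $\cV^{A_\gamma}$ form the Weil representation attached to the finite symplectic module $A_\gamma^\perp/A_\gamma$. Let $\cP$ be the set of all the $A_\gamma$, ordered by inclusion.

\begin{theorem}\label{th:resolution}
The group $J_\alpha$ has a unique lift to the metaplectic group that acts trivially on $\cV^A$ for all $A\in\cP$. For every coefficient ring $R$, the complex
\[
\cdots\to\bigoplus_{A_0\subsetneq A_1\subsetneq A_2}\cV^{A_2}\to\bigoplus_{A_0\subsetneq A_1}\cV^{A_1}\to\bigoplus_{A_0}\cV^{A_0}\to\cV^{J_\alpha}\to0,
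\]
indexed by chains in $\cP$, is exact. It is equivariant for the metaplectic covers of $H$ and of the stabilizer of $\alpha$ in $G$, and $H$ has finitely many orbits on the set of chains. In particular, over $\dC$ it is a finite resolution of $\cV^{J_\alpha}$ by finitely generated projective genuine representations of the cover of $H$.
\end{theorem}

Suppose that both $V$ and $W$ are tame. For $x\in\cB_0(W)$ and real $\nu\geq0$, put $G_{x,\nu+}\coloneqq J_{x-\nu/2}$, lifted as above. Define $H_{y,\nu+}$ for $y\in\cB_0(V)$ in the same way.

\begin{theorem}[Depth preservation]\label{th:depth}
If $V$ and $W$ are tame, then $\sum_x\cV^{G_{x,\nu+}}=\sum_y\cV^{H_{y,\nu+}}$ for every $\nu\geq0$. If $R=\dC$ and $\pi\boxtimes\pi'$ is an irreducible quotient of $\cV$, then $\pi$ has a nonzero vector fixed by some $G_{x,\nu+}$ if and only if $\pi'$ has a nonzero vector fixed by some $H_{y,\nu+}$.
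\end{theorem}

\begin{remark}
We compare these statements with earlier work.
\begin{enumerate}
\item For $q$ odd, $R=\dC$ and $\dim V$ even, Theorem \ref{th:main}(3), the first assertion of Theorem \ref{th:main}(2), and Theorem \ref{th:theta} are due to Liu \cite{Liu22}, who builds on Howe \cite{How79} and Waldspurger \cite{Wal90}. The case of even $q$ is stated there as an expectation \cite[Remark 1.4(6)]{Liu22}. Chi \cite{Chi26} studies the analogous representations for ramified $E/F$ with $p$ odd. For $\epsilon=1$ and $R=\dC$, the spanning statement is closely related to the theorem of Nebe, Rains and Sloane on invariants of Clifford--Weil groups \cite{NRS04}, which allows characteristic $2$.

\item For $p$ odd and $R=\dC$, the surjectivity onto $\cV^{J_\alpha}$ in Theorem \ref{th:resolution} is essentially the generation theorem of Howe \cite[Chapitre 5]{MVW87} and Waldspurger \cite{Wal90}, as extended by Pan \cite{Pan02}. In that case Theorem \ref{th:depth} is Pan's theorem. Takeda \cite{Tak12} conjectured a dyadic generation theorem for unramified pairs and proved it for certain deep levels. His congruence subgroups are defined somewhat differently from ours. To our knowledge, the exactness of the rest of the complex is new even for odd $p$.

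\item We do not use the lattice model. The complex is modelled on those of Schneider--Stuhler \cite{SS97} and Meyer--Solleveld \cite{MS10}. The axioms and the alternating sum of idempotents in Section \ref{s:convex} are adapted from \cite{MS10}; see also \cite{BKV16}. We compare this sum with the projector of $J_\alpha$ by computing symbols. The relation between symbols and the Cayley transform goes back to Howe \cite{How88}; see also \cite{MPP14}. For odd $p$, the link between moment maps and norms in Lemma \ref{le:moment} is familiar from \cite{Pan02,LM18}.

\item The spanning statement in Theorem \ref{th:main}(2) can fail if $r<s$ and $R\neq\dC$ (Remark \ref{re:fail}). If $V$ is not tame, Theorem \ref{th:resolution} applies only to sufficiently small $\alpha$, and we do not claim that our bound is optimal.
\end{enumerate}
\end{remark}

\subsubsection*{Notations and conventions}
\begin{itemize}
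\item We identify algebraic groups over $F$ with their groups of rational points, and normalize valuations by $\val(\varpi)=1$.
\item We write $\CF_S$ for the indicator function of $S$, and $C(S,R)$ for the module of $R$-valued functions on a finite set $S$.
\item A finite $O_E$-module has \emph{type} $\lambda$ if it is isomorphic to $\bigoplus_iO_E/\varpi^{\lambda_i}$. A submodule then has a type $\mu\subseteq\lambda$, meaning that $\mu_i\leq\lambda_i$ for all $i$.
\item Isotropic subspaces are totally isotropic. The metaplectic group is taken as an extension by the scalars.
\end{itemize}

\section{Even norms and isotropic lattices}\label{s:norms}

In this section, we construct the lattices $A_\gamma$ and relate them to the group $J_\alpha$.

Let $D$ be $F$, a quadratic field extension of $F$, or the quaternion division algebra over $F$, with its standard involution $d\mapsto\bar d$. Let $V$ and $W$ be nonzero right $D$-spaces with nondegenerate forms, linear in the second variable, that are $\varepsilon_0$-hermitian and $(-\varepsilon_0)$-hermitian respectively. Adjoints are defined by $(\xi x,y)=(x,\xi^*y)$. Thus $\xi^{**}=\xi$ for endomorphisms, and $\xi^{**}=-\xi$ for maps between $V$ and $W$. Let $\tr$ denote the reduced trace down to $F$. Let $c$ be the largest valuation of an element $d\in D$ with $\psi(\tr d)\neq1$.

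A \emph{norm} on $V$ is a function $\gamma\colon V\to\dR\cup\{\infty\}$, finite away from $0$, with $\gamma(vd)=\gamma(v)+\val d$ and $\gamma(v+v')\geq\min\{\gamma(v),\gamma(v')\}$. A basis $\{v_i\}$ \emph{splits} $\gamma$ if $\gamma(\sum v_id_i)=\min_i\gamma(v_id_i)$. We use the following facts from \cite{GI63,BT84}. Any two norms are split by a common basis. The norms form a proper CAT(0) space, the extended building of $\GL_D(V)$. The norms split by a given basis form a flat, with Euclidean coordinates $\gamma(v_i)$. It follows that $\gamma\mapsto\gamma(v)$ is continuous, and concave along geodesics.

The dual norm is $\gamma^*(v)\coloneqq\min_{v'\neq0}(\val(v',v)-\gamma(v'))$. If a basis splits $\gamma$, then the dual basis splits $\gamma^*$, with opposite values. So duality is an order-reversing isometric involution, and $(\gamma+t)^*=\gamma^*-t$ for $t\in\dR$.

For norms $\alpha,\gamma$ on two of our spaces, let $\cL(\alpha,\gamma)$ be the lattice of linear maps $\xi$ with $\gamma(\xi w)\geq\alpha(w)$ for all $w$. Let $\cL^+(\alpha,\gamma)$ be the sublattice where the inequality is strict for $w\neq0$. These lattices compose in the obvious way. Computing with matrices in splitting bases gives:
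\begin{gather}
\cL(\alpha,\gamma)^*=\cL(\gamma^*,\alpha^*),\qquad\cL^+(\alpha,\gamma)^*=\cL^+(\gamma^*,\alpha^*);\label{eq:adjoint}\\
\cL(\alpha,\gamma)\text{ and }\cL^+(\gamma+c,\alpha)\text{ are each other's annihilators under }\psi(\tr\xi\eta).\label{eq:trace}
\end{gather}

\begin{definition}
A norm $\gamma$ is \emph{even} if there exists $\theta\in\cL(\gamma,\gamma^*)$ with $\theta+\theta^*=1$. We call $\theta$ a \emph{witness} for $\gamma$.
\end{definition}

An even norm satisfies $\gamma\leq\gamma^*$, and every smaller norm is even. If $\gamma$ is even, then the form $b(v,v')=(v,\theta v')$ shows that
\begin{equation}\label{eq:even}
\val(v,v')\geq\gamma(v)+\gamma(v'),\qquad(v,v)\in\{d+\varepsilon_0\bar d\mid\val d\geq2\gamma(v)\}
\end{equation}
for all $v,v'$. Conversely, if \eqref{eq:even} holds for the vectors of one splitting basis, then a form $b$ that is triangular in this basis gives a witness. So the even norms are the \emph{normes minorantes} of \cite{BT87}, where the maximal ones are identified with the points of the building of $H$.

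\begin{lemma}\label{le:building}
The set $\cB_\delta(V)$ is closed and convex, and it is nonempty for $\delta=\val(2)$. If it is nonempty, then $H$ acts cocompactly on it, and every even norm is bounded above by one of its members.
\end{lemma}

\begin{proof}
The defining conditions are closed, and on each flat they are linear inequalities in the coordinates. This gives the first claim. The midpoint $\gamma$ of a norm and its dual is self-dual. Then $\gamma-\frac12\val(2)$ has the witness $\frac12$ and lies in $\cB_{\val(2)}(V)$.

Each $\gamma\in\cB_\delta(V)$ has a splitting basis with $0\leq\gamma(v_i)<1$. Since $\gamma\leq\gamma^*\leq\gamma+\delta$, the Gram matrix of this basis and its inverse are bounded independently of $\gamma$. The orbits of $\GL_{\dim V}(O_D)$ on nondegenerate Gram matrices are open. Hence the lattices $\bigoplus v_iO_D$ fall into finitely many $H$-orbits, which gives cocompactness.

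Two norms have a greatest lower bound $\wedge$ and a least upper bound $\vee$. These correspond to intersections and sums of the lattices $\{v\mid\gamma(v)\geq t\}$, so they obey the modular law. Duality exchanges them. Given an even norm $\beta$ and $\gamma\in\cB_\delta(V)$, put $\gamma'\coloneqq\beta\vee(\gamma\wedge\beta^*)\geq\beta$. This norm satisfies \eqref{eq:even} on a basis that splits both $\beta$ and $\gamma\wedge\beta^*$, so it is even. Since $\beta\leq\beta^*$,
\[
\gamma'^*=\beta^*\wedge(\gamma^*\vee\beta)=\beta\vee(\gamma^*\wedge\beta^*)\leq\gamma'+\delta.\qedhere
\]
\end{proof}

If $p$ is odd or $D$ is an unramified quadratic extension, then the center of $O_D$ contains an element $\theta$ with $\theta+\bar\theta=1$. It is a witness for every self-dual norm, so $V$ is tame. The same idea applies to multiples of the norm form of an unramified quadratic extension. On a hyperbolic plane, one uses the projection onto one isotropic line along another. Orthogonal sums give the remaining examples in the introduction.

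From now on, fix $\delta$ with $\cB\coloneqq\cB_\delta(V)\neq\emptyset$, and a norm $\alpha$ on $W$ such that $\alpha+\delta$ has a witness $\theta$. Thus $\theta,\theta^*\in\cL(\alpha+2\delta,\alpha^*)$. The symplectic space of the dual pair is
\[
\dW\coloneqq\Hom_D(W,V),\qquad\langle\xi,\eta\rangle\coloneqq\tr(\xi^*\eta).
\]
The group $H$ acts by composition. The algebra $\End_D(W)$, which contains $G$, acts on the left by $a\cdot\xi\coloneqq\xi a^*$, and $\langle a\cdot\xi,\eta\rangle=\langle\xi,a^*\cdot\eta\rangle$. For $\gamma\in\cB$, put
\begin{equation}\label{eq:A}
A_\gamma\coloneqq\cL^+(\alpha^*+\tfrac c2,\gamma^*),\qquad\text{so that}\qquad A_\gamma^\perp=\cL(\alpha+\tfrac c2,\gamma).
\end{equation}
Here $\perp$ is the annihilator under $\psi(\langle\;,\;\rangle)$, computed by \eqref{eq:adjoint} and \eqref{eq:trace}.

The lattice $\cL^+(\alpha^*,\alpha)$ is stable under products and adjoints, and its elements are topologically nilpotent. So $J_\alpha=G\cap(1+\cL^+(\alpha^*,\alpha))$ is a compact open pro-$p$ subgroup. Put
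\[
\fj\coloneqq\{X\in\cL^+(\alpha^*,\alpha)\mid X^*=-X\}.
\]

\begin{lemma}\label{le:A}
Let $\gamma\in\cB$ have the witness $\theta_V$, and put $A=A_\gamma$.
\begin{enumerate}
\item The lattices $A$, $\theta\cdot A$ and $\theta^*\cdot A$ lie in $A^\perp$, and $X\cdot A^\perp\subseteq A$ for $X\in\fj$.
\item For $\eta\in A$, we have $\psi(\frac12\langle\theta\cdot\eta,\eta\rangle)=\psi(\frac12\langle\theta_V\eta,\eta\rangle)$. In particular, the left side is independent of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A\subseteq\cL^+(\alpha^*+\frac c2-\delta,\gamma)$ because $\gamma^*\leq\gamma+\delta$. Together with $\gamma\leq\gamma^*$ and $\theta+\theta^*=1$, this gives (1). It also shows that $Z\coloneqq\eta^*\theta_V\eta$ lies in $\cL^+(\alpha^*+c,\alpha+2\delta)$, so $\psi(\tr\theta Z)=1$ by \eqref{eq:trace}. Since $\eta^*\eta=Z-Z^*$,
\[
\tfrac12\langle\theta\cdot\eta,\eta\rangle=\tfrac12\tr((\theta-\theta^*)Z)=\tr(\theta Z)-\tfrac12\tr Z=\tr(\theta Z)+\tfrac12\langle\theta_V\eta,\eta\rangle.\qedhere
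\]
\end{proof}

\begin{lemma}\label{le:cayley}
The map $X\mapsto g_X\coloneqq(1+X\theta)^{-1}(1-X\theta^*)$ is a bijection from $\fj$ to $J_\alpha$.
\end{lemma}

\begin{proof}
We have $g_X=1-(1+X\theta)^{-1}X$. So the formula defines a bijection from $\cL^+(\alpha^*,\alpha)$ to $1+\cL^+(\alpha^*,\alpha)$, with inverse $g\mapsto(1-g)(1+\theta(g-1))^{-1}$. As $\theta$ commutes with $\theta^*=1-\theta$,
\[
(1+X\theta)(1+X\theta)^*-(1-X\theta^*)(1-X\theta^*)^*=X+X^*.
\]
Hence $g_Xg_X^*=1$ if and only if $X^*=-X$.
\end{proof}

For $X\in\fj$ and $\xi\in\dW$, put $f_X(\xi)\coloneqq\psi(\frac12\langle\xi,X\cdot\xi\rangle)=\psi(-\frac12\tr(\xi^*\xi X))$.

\begin{lemma}\label{le:moment}
The closed set $\Omega\coloneqq\{\xi\in\dW\mid f_X(\xi)=1\text{ for all }X\in\fj\}$ equals $\bigcup_{\gamma\in\cB}A_\gamma^\perp$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, the annihilator of $\fj$ in $\End_D(W)$ is the sum of $\cL(\alpha+c,\alpha^*)$ and the space of self-adjoint elements. Since $\xi^*\xi$ is skew, $\xi\in\Omega$ if and only if
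\[
\xi^*\xi=Z-Z^*\quad\text{for some }Z\in\cL(\alpha+c,\alpha^*).
\]
If $\xi\in A_\gamma^\perp$ and $\theta_V$ is a witness for $\gamma$, we may take $Z=\xi^*\theta_V\xi$.

Conversely, given $Z$, put $b(w,w')\coloneqq(w,Zw')$. Then
\[
(\xi w,\xi w')=b(w,w')+\varepsilon_0\overline{b(w',w)},\qquad\val b(w,w')\geq\alpha(w)+\alpha(w')+c.
\]
So the quotient norm $\beta(v)\coloneqq\max\{\alpha(w)+\frac c2\mid\xi w=v\}$ on $\xi(W)$ satisfies \eqref{eq:even}. Complete a splitting basis for $\beta$ to a basis of $V$, and give the new vectors sufficiently negative values. This extends $\beta$ to an even norm on $V$. Lemma \ref{le:building} gives $\gamma\in\cB$ with $\gamma\geq\beta$, and then $\xi\in A_\gamma^\perp$.
\end{proof}

\section{Convex families of idempotents}\label{s:convex}

In this section, we prove a variant of the acyclicity theorem of \cite{MS10} that needs no cell structure. Let $\cX$ be a proper CAT(0) space, $\cP$ a partially ordered set, and $y\mapsto A_y$ a map $\cX\to\cP$. Put $\cX_A\coloneqq\{y\mid A_y\leq A\}$. Let $(e_A)_{A\in\cP}$ be idempotent endomorphisms of an abelian group $M$, and write $e_y$ for $e_{A_y}$.

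\begin{assumption}\label{as:convex}
We require the following.
\begin{itemize}
\item[(a)] Each $\cX_A$ is closed and convex, and a bounded set meets $\cX_A$ for only finitely many $A$.
\item[(b)] If $A\leq B$, then $e_Ae_B=e_Be_A=e_B$.
\item[(c)] If $y'$ lies on the geodesic $[y,y'']$, then $e_ye_{y'}e_{y''}=e_ye_{y''}$.
\end{itemize}
\end{assumption}

For $P\subseteq\cP$, put $M(P)\coloneqq\sum_{A\in P}e_AM$. Let $\Ch_k(P)\coloneqq\bigoplus e_{A_k}M$, the sum being over chains $A_0<\dots<A_k$ in $P$. The alternating sum of the face inclusions makes $\Ch_\bullet(P)$ a complex, augmented to $M(P)$. For finite $P$, put
\[
u_P\coloneqq\sum_{k\geq0}(-1)^k\sum_{A_0<\dots<A_k}e_{A_k}.
\]
For a nonempty compact convex set $C\subseteq\cX$, put $P(C)\coloneqq\{A\mid\cX_A\cap C\neq\emptyset\}$.

\begin{proposition}\label{pr:convex}
Under Assumption \ref{as:convex}, let $P=P(C)$. Then
\begin{enumerate}
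\item $u_Pe_A=e_Au_P=e_A$ for all $A\in P$, so $u_P$ is an idempotent with image $M(P)$;
\item $\Ch_\bullet(P)$ is a resolution of $M(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that a finite set $Q\subseteq\cP$ has a least element $A$. Inserting $A$ at the start of chains shows that $\Ch_\bullet(Q)$ resolves $e_AM$ and that $u_Q=e_A$.

We now use induction on $|P|$. Fix $o\in C$. For $A\in P$, let $z_A$ be the unique point of $\cX_A\cap C$ nearest to $o$, and put $t\coloneqq\max_Ad(o,z_A)$. If $t=0$, then $A_o$ is the least element of $P$ and we are done. Suppose that $t>0$, and put
\[
P'\coloneqq\{A\in P\mid d(o,z_A)<t\},\qquad\Sigma\coloneqq\{z_A\mid A\in P\setminus P'\}.
\]
For $z\in\Sigma$, put $P_z\coloneqq\{A\mid A\geq A_z\}\subseteq P$ and $P'_z\coloneqq P_z\cap P'$. The set $P'$ is closed upwards in $P$. Each $A\in P\setminus P'$ lies in exactly one $P_z$, namely the one with $z=z_A$. Sorting chains by their first element, we get
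\begin{equation}\label{eq:step}
\frac{\Ch_\bullet(P)}{\Ch_\bullet(P')}=\bigoplus_{z\in\Sigma}\frac{\Ch_\bullet(P_z)}{\Ch_\bullet(P'_z)},\qquad u_P=u_{P'}+\sum_{z\in\Sigma}n_z,\quad n_z\coloneqq e_z-u_{P'_z}.
\end{equation}

The induction hypothesis applies to $P'$ and to each $P'_z$. Indeed, write $B(y,t)$ for a closed ball. Then $P'=P(C\cap B(o,t'))$ for $t'<t$ close to $t$. By (a), some ball $B$ of positive radius around $z$ meets only those $\cX_A$ that contain $z$. For $A\in P'_z$, the segment $[z,z_A]$ lies in $\cX_A\cap C$, and all its points except $z$ are at distance less than $t$ from $o$. Hence $P'_z=P(C\cap B\cap B(o,t'))$ for $t'<t$ close to $t$.

Next we claim that
\begin{equation}\label{eq:kill}
n_ze_y=e_yn_z=0\qquad\text{for }y\in C\setminus\{z\}\text{ with }d(o,y)\leq t.
\end{equation}
Take an interior point $y'$ of $[z,y]$ lying in $B$. By strict convexity, $d(o,y')<t$, so $A_{y'}\in P'_z$. By induction, $n_ze_{y'}=0$. Since $n_z=n_ze_z$, (c) gives $n_ze_y=n_ze_ze_{y'}e_y=n_ze_{y'}e_y=0$. The other order is symmetric. By (b), it follows that $n_z$ annihilates $e_A$ on both sides whenever $A\in P'$, or $A\in P_{z'}$ with $z'\neq z$.

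For $A\in P'$, we now have $u_Pe_A=u_{P'}e_A=e_A$. For $z\in\Sigma$,
\[
u_Pe_z=u_{P'}(n_z+u_{P'_z})+n_z=u_{P'_z}+n_z=e_z.
\]
With (b) and the symmetric computation, this proves (1).

By induction, the quotient complex in \eqref{eq:step} has homology only in degree $0$, where it is $\bigoplus_ze_zM/M(P'_z)$. This group maps onto $M(P)/M(P')$. The map is injective, because $n_z$ kills $M(P')$ and $e_{z'}M$ for $z'\neq z$, and its kernel on $e_zM$ is $M(P'_z)$. The long exact sequence now gives (2).
\end{proof}

\begin{lemma}\label{le:leading}
Fix $o\in\cX$, and let $m\in\sum_ye_yM$ be nonzero. For $z\in\cX$, put $n_z\coloneqq e_z-u_Q$, where $Q$ is the set of $A\geq A_z$ with $d(o,\cX_A)<d(o,z)$. Then there exists $z$ such that $f\coloneqq n_zm\in e_zM$ is nonzero and
\begin{enumerate}
\item $e_yf=0$ whenever $d(o,y)<d(o,z)$;
\item $m-f\in\sum e_yM$, the sum being over the $y\neq z$ with $d(o,y)\leq d(o,z)$.
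\end{enumerate}
\end{lemma}

\begin{proof}
Among the closed balls $C$ around $o$ with $m\in M(P(C))$, take one with $|P(C)|$ minimal, and use the notation of the previous proof. If $t=0$, take $z=o$. Otherwise $m=u_{P'}m+\sum_{z\in\Sigma}n_zm$ and $m\notin M(P')$, so some $n_zm$ is nonzero. This equation gives (2), and \eqref{eq:kill} gives (1).
\end{proof}

\section{Invariants of the Weil representation}\label{s:weil}

In this section, we prove Theorem \ref{th:resolution}, keeping the notation of Section \ref{s:norms}. Realize the Heisenberg representation in a Schr\"odinger model $\cV=\cV_R$, so that $\cV_R=\cV_{R_0}\otimes_{R_0}R$. It is given by operators $\rho(\xi)$, for $\xi\in\dW$, with $\rho(\xi)\rho(\eta)=\psi(\frac12\langle\xi,\eta\rangle)\rho(\xi+\eta)$. A \emph{lift} of a symplectic transformation $g$ is an automorphism of $\cV$ that conjugates each $\rho(\xi)$ to $\rho(g\xi)$. Put $\tau(\xi)\coloneqq\psi(-\frac12\langle\theta\cdot\xi,\xi\rangle)\rho(\xi)$. Then
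\begin{equation}\label{eq:tau}
\tau(\xi)\tau(\eta)=\psi(\langle\theta\cdot\xi,\eta\rangle)\,\tau(\xi+\eta).
\end{equation}

By Lemma \ref{le:A}, $\tau$ restricts to a representation of each $A\in\cP$, and this restriction is independent of $\theta$. Let $e_A$ be the average of $\tau$ over $A$, and put $\cV^A\coloneqq e_A\cV$. Over $\dC$, this space has dimension $[A^\perp:A]^{1/2}$. The other eigenspaces of $A$ are the translates $\rho(\eta)\cV^A$, so these translates span $\cV$ over any $R$. A lift of $h\in H$ conjugates $e_A$ to $e_{hA}$. By the independence of $\theta$, a lift of an element of $G$ that fixes $\alpha$ commutes with $e_A$.

\begin{lemma}\label{le:axioms}
Assumption \ref{as:convex} holds for the map $\gamma\mapsto A_\gamma$ on $\cX=\cB$ and the idempotents $e_A$ on $\cV$. It also holds for the operators of multiplication by $\CF_{A^\perp}$ on the functions on $\dW$.
\end{lemma}

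\begin{proof}
By \eqref{eq:A} and concavity, the set $\{\gamma\in\cB\mid\xi\in A_\gamma^\perp\}$ is closed and convex for each $\xi$. This proves (c) for the second family. It also shows that $\cX_A=\{\gamma\mid A^\perp\subseteq A_\gamma^\perp\}$ is closed and convex. If $\gamma\in\cX_A$, then $A_\gamma\subseteq A\subseteq A_\gamma^\perp$, which gives the finiteness in (a). Condition (b) is clear.

It remains to check (c) for the $e_A$. Let $A,A',A''$ be attached to three points that lie in this order on a geodesic. In suitable bases, $A_\gamma$ consists of the matrices whose entries lie in prescribed fractional ideals, and each ideal varies monotonically along the geodesic. Hence $A'=(A'\cap A)+(A'\cap A'')$. So $e_{A'}$ is the product of the averages over $A'\cap A$ and $A'\cap A''$, and $e_Ae_{A'}e_{A''}=e_Ae_{A''}$.
\end{proof}

Now take $R=\dC$, and let $(\;,\;)$ be an inner product on $\cV$ for which $\rho$ is unitary. For $\phi,\phi'\in\cV$, the matrix coefficient $\eta\mapsto(\tau(\eta)\phi,\phi')$ lies in $C_c^\infty(\dW)$. So there is a unique $\cW_{\phi,\phi'}\in C_c^\infty(\dW)$ with
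\[
(\tau(\eta)\phi,\phi')=\int_\dW\psi(\langle\xi,\eta\rangle)\,\cW_{\phi,\phi'}(\xi)\,d\xi.
\]
For a locally constant function $f$ on $\dW$, let $\Op(f)$ be the sesquilinear form $(\phi,\phi')\mapsto\int f\,\cW_{\phi,\phi'}$. We identify an operator $S$ with the form $(S\phi,\phi')$. Then $\tau(\eta)=\Op(\psi(\langle\;\cdot\;,\eta\rangle))$, and averaging over $A$ gives
\begin{equation}\label{eq:symbol}
e_A=\Op(\CF_{A^\perp}).
\end{equation}
Forms can be composed on either side with the unitary operators $\tau(\eta)$, and
\begin{equation}\label{eq:shift}
\begin{aligned}
\tau(\eta)\Op(f)&=\Op\bigl(\xi\mapsto\psi(\langle\xi,\eta\rangle)f(\xi+\theta\cdot\eta)\bigr),\\
\Op(f)\tau(\eta)&=\Op\bigl(\xi\mapsto\psi(\langle\xi,\eta\rangle)f(\xi-\theta^*\cdot\eta)\bigr).
\end{aligned}
\end{equation}
Indeed, for a character $f$ these identities are \eqref{eq:tau}, and on a compact set any locally constant $f$ is a linear combination of characters.

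\begin{proposition}\label{pr:lift}
For $X\in\fj$, the form $\Op(f_X)$ is a lift of $g_X$. It acts trivially on $\cV^A$ for all $A\in\cP$.
\end{proposition}

\begin{proof}
Put $g=g_X$. We have $f_X(\xi+\zeta)=f_X(\xi)f_X(\zeta)\psi(\langle\xi,X\cdot\zeta\rangle)$ and $(1+X\theta)g=1-X\theta^*$. Put $F_\eta(\xi)\coloneqq\psi(\langle\xi,(1-X\theta^*)\cdot\eta\rangle)f_X(\xi)$. Then \eqref{eq:shift} gives
\begin{equation}\label{eq:both}
\Op(f_X)\tau(\eta)=f_X(\theta^*\cdot\eta)\Op(F_\eta),\qquad\tau(g\cdot\eta)\Op(f_X)=f_X(\theta g\cdot\eta)\Op(F_\eta).
\end{equation}

Let $A\in\cP$. By Lemmas \ref{le:A} and \ref{le:moment}, $f_X=1$ on $A^\perp\supseteq\theta^*\cdot A$. The topologically nilpotent operator $X\theta^*$ preserves $A$, so $(1-X\theta^*)\cdot A=A$. Averaging the first identity in \eqref{eq:both} over $\eta\in A$ therefore gives
\[
\Op(f_X)e_A=\Op(\CF_{A^\perp}f_X)=e_A.
\]
In particular, $\Op(f_X)\neq0$.

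By \eqref{eq:both}, $\Op(f_X)\rho(\eta)=\chi(\eta)\rho(g\cdot\eta)\Op(f_X)$ for a scalar function $\chi$ with $\chi(-\eta)=\chi(\eta)$. Since $g$ is symplectic, $\chi$ is a character of $\dW$. Then $\chi(2\eta)=1$ for all $\eta$, so $\chi=1$. Thus $\Op(f_X)$ is the operator that sends $\rho(\eta)\phi$ to $\rho(g\cdot\eta)\phi$ for $\phi\in\cV^A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:resolution}]
Two lifts of the same element differ by a scalar, and $\cV^A\neq0$. So Lemma \ref{le:cayley} and Proposition \ref{pr:lift} give the unique lift of $J_\alpha$, and it is a homomorphism. The formula $\rho(\eta)\phi\mapsto\rho(g\cdot\eta)\phi$ shows that the action is smooth and preserves $\cV_{R_0}$. Hence it is defined over every $R$.

Apply Proposition \ref{pr:convex}(2) to larger and larger balls. We find that $\Ch_\bullet(\cP)$ resolves $\sum_A\cV^A\subseteq\cV^{J_\alpha}$. We must show that this inclusion is an equality.

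First let $R=\dC$. For a ball $C$ in $\cB$, put $\Omega_C\coloneqq\bigcup_{\gamma\in C}A_\gamma^\perp$. By Proposition \ref{pr:convex}(1) for the second family in Lemma \ref{le:axioms},
\[
\sum_k(-1)^k\sum_{A_0\subsetneq\dots\subsetneq A_k}\CF_{A_k^\perp}=\CF_{\Omega_C},
\]
where the chains lie in $P(C)$. By \eqref{eq:symbol}, we obtain
\[
u_{P(C)}=\Op(\CF_{\Omega_C}).
\]
This operator is self-adjoint, so it is an orthogonal projection by Proposition \ref{pr:convex}(1).

Let $\phi\in\cV^{J_\alpha}$. By Proposition \ref{pr:lift}, $(\phi,\phi)=\int f_X\,\cW_{\phi,\phi}$ for every $X\in\fj$. For fixed $\xi$, the map $X\mapsto f_X(\xi)$ is a character of the compact group $\fj$. Averaging over $X$ gives $(\phi,\phi)=\int_\Omega\cW_{\phi,\phi}$. The intersection of $\Omega$ with the support of $\cW_{\phi,\phi}$ is compact. By Lemma \ref{le:moment}, it lies in $\Omega_C$ for some $C$, and $\Omega_C\subseteq\Omega$. Hence $(\phi,\phi)=(u_{P(C)}\phi,\phi)$, which forces $\phi=u_{P(C)}\phi$.

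The operator $u_{P(C)}$ is an integral combination of the $e_A$. So the equality $\cV^{J_\alpha}=\sum_A\cV^A$ also holds over $R_0$. Since $J_\alpha$ is pro-$p$, the module $\cV_R^{J_\alpha}$ is spanned by the image of $\cV_{R_0}^{J_\alpha}$. The equality follows for every $R$.

Equivariance was noted above. By cocompactness and Assumption \ref{as:convex}(a), $H$ has finitely many orbits on $\cP$. A chain starting at $A$ consists of lattices between $A$ and $A^\perp$, so there are finitely many orbits of chains. Their stabilizers are compact and open. Over $\dC$, each term is therefore a finite sum of representations compactly induced from finite-dimensional representations of the covers of such stabilizers. This gives the last assertion.
\end{proof}

\section{The spherical module}\label{s:spherical}

In this section, we apply the above to the pair $(G_r,H_V)$ of the introduction, so $D=E$ and $c=-1$. Put $\psi_E\coloneqq\psi\circ\mathrm{Tr}_{E/F}$ and $\dF\coloneqq O_E/\varpi$. We use the conventions of \cite[Sections 2 and 3]{Liu22} for the Schr\"odinger model $\cV=C_c^\infty(V^r,R)$, with the unramified splitting character if $\dim V$ is odd. Elements of $W_r$ are rows, with standard basis $\be_1,\dots,\be_{2r}$. The operators we need are as follows.
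\begin{itemize}
\item An element $h\in H_V$ acts by $\phi(x)\mapsto\phi(h^{-1}x)$.
\item An element $a\in\GL_r(O_E)$ of the Siegel Levi subgroup acts by $\phi(x)\mapsto\phi(xa)$.
\item For a hermitian matrix $b$, the element $n(b)=\left(\begin{smallmatrix}1&b\\&1\end{smallmatrix}\right)$ acts through multiplication by $\psi(\sum_{i,j}b_{ji}(x_i,x_j))$.
\item The reflection $w_1$, with $\be_1\mapsto\be_{r+1}\mapsto-\be_1$, acts by $\epsilon$ times the self-dual Fourier transform in $x_1$ for the pairing $\psi_E((\;,\;))$.
\end{itemize}
Put $g_b\coloneqq n(\mathrm{diag}(b,0,\dots,0))w_1$ and $\sT\coloneqq\sum_{b\in O_F/\varpi}g_b$. By definition,
\[
\cV[\kappa]=\{\phi\in\cV^{I_r^0}\mid\sT\phi=\kappa\phi\}.
\]
For $R=\dC$ and $\dim V$ even, this is the space $C_c^\infty(V^r)^{I_r}[\kappa_r^\epsilon]$ of \cite{Liu22}.

Take $\delta=0$, and let $\alpha$ be the self-dual norm split by the $\be_i$ with values $0$. Then $J_\alpha$ is the kernel of reduction modulo $\varpi$ on $K_r$. As a witness $\theta$, take the projection associated with the standard polarization. Then $\tau=\rho$ on both summands of $\dW=V^r\oplus V^r$. For $\gamma\in\cB$, we have $A_\gamma=\Lambda_\gamma^{2r}$, where
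\[
\Lambda_\gamma\coloneqq\{v\mid\gamma(v)>-\tfrac12\},\qquad\Lambda_\gamma^\vee=\{v\mid\gamma(v)\geq-\tfrac12\}.
\]
The quotient $U_\gamma\coloneqq\Lambda_\gamma^\vee/\Lambda_\gamma$ is a hermitian space over $\dF$ for the form $\varpi(\;,\;)$. Its Witt index is at most $s$. The idempotent $e_\gamma$ restricts a function to $(\Lambda_\gamma^\vee)^r$ and averages it over $\Lambda_\gamma^r$. It commutes with $K_r$, and its image is $C(U_\gamma^r,R)$. The formulas above show that $I_r^0\supseteq J_\alpha$ fixes $\CF_{\Lambda_\gamma^r}$. So $J_\alpha$ acts through the lift of Theorem \ref{th:resolution}.

Let $U=U_\gamma$. A function $f\in C(U^r,R)$ is $I_r^0$-invariant if and only if $f(x)$ depends only on the span of $x$ and vanishes unless this span is isotropic. By M\"obius inversion, such functions are the linear combinations of the $\CF_{Z^r}$ with $Z\subseteq U$ isotropic. For such $f$, the value $\sT f(x)$ is zero unless $x_1$ is isotropic, and in that case
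\begin{equation}\label{eq:T}
\sT f(x)=\epsilon q^{1-\dim U}\sum_{y\in U}f(y,x_2,\dots,x_r)\,\psi_E((x_1,y)).
\end{equation}
The maximal isotropic subspaces $Z$ correspond to the maximal integral lattices containing $\Lambda_\gamma$. For them, $Z^\perp/Z$ is anisotropic of dimension $(1-\epsilon)/2$, so \eqref{eq:T} gives $\sT\CF_{Z^r}=\kappa\CF_{Z^r}$. In particular, $\CF_{\Lambda^r}\in\cV[\kappa]$ for every maximal integral lattice $\Lambda$.

\begin{proposition}\label{pr:span}
If $r\geq s$ or $R=\dC$, then $\cV[\kappa]$ is spanned by the functions $\CF_{\Lambda^r}$ with $\Lambda$ a maximal integral lattice.
\end{proposition}

\begin{proof}
Let $\phi\in\cV[\kappa]$. By Theorem \ref{th:resolution} and Proposition \ref{pr:convex}, $\phi=u_{P(C)}\phi$ for a large ball $C$. So $\phi$ is a combination of vectors $e_\gamma\phi$. It thus suffices to show that every $f\in C(U^r,R)[\kappa]$ is a combination of the $\CF_{Z^r}$ with $Z$ maximal isotropic. Let $m$ be the Witt index of $U$.

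Suppose that $r\geq s$. Write $f=\sum c_Z\CF_{Z^r}$, and subtract the terms with $\dim Z=m$. If any term remains, take $Z$ of largest dimension with $c_Z\neq0$. Since $\dim Z<m\leq r$, we can choose $x_2,\dots,x_r$ spanning $Z$, and an isotropic vector $x_1\in Z^\perp\setminus Z$. Then $f(x)=0$, while \eqref{eq:T} gives $\sT f(x)=\epsilon q^{1-\dim U}|Z|c_Z\neq0$. This is a contradiction.

Suppose that $R=\dC$, and let $\mathsf p$ be the orthogonal projection onto $C(U^r,\dC)[\kappa]$. It suffices to treat $f=\mathsf p\CF_{Z^r}$ for $Z$ isotropic. The subspace $C((Z^\perp/Z)^r,\dC)$ is stable under $K_r$, hence under $\mathsf p$. Replacing $U$ by $Z^\perp/Z$, we may assume that $Z=0$. Then $f$ is invariant under the unitary group of $U$. By Witt's theorem, it takes a constant value $f_j$ on the tuples with isotropic span of dimension $j$. For $j<\min\{r,m\}$, evaluate \eqref{eq:T} at such a tuple with $x_1=0$. The coefficient of $f_{j+1}$ is nonzero, so $f_j$ determines $f_{j+1}$. The invariant eigenfunctions therefore form a space of dimension at most one. It contains the nonzero sum of the $\CF_{Z^r}$ over all maximal isotropic $Z$.
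\end{proof}

\begin{remark}\label{re:fail}
The proposition fails for $r=1$, $V$ split of dimension $4$, and $R=\overline\dF_\ell$ with $\ell\mid q+1$. To see this, choose $\gamma$ with $\dim U_\gamma=4$. The $I_1^0$-invariant functions on $U_\gamma$ form a free module of rank $1+(q^2+1)(q^3+1)$. On it, $\sT$ is defined over $\dZ[1/p]$, satisfies $(\sT-q)(\sT+1)=0$, and has trace $q^4+q-1$ by \eqref{eq:T}. In characteristic zero, the eigenvalues $q$ and $-1$ thus have multiplicities
\[
N_+=q^4+q^2+1\qquad\text{and}\qquad N_-=q^5-q^4+q^3+1>N_+.
\]
Over $R$ we have $\kappa=-1$, so the $\kappa$-eigenspace has dimension at least $N_-$. The $\CF_Z$ with $Z$ maximal isotropic span a space of dimension at most $N_+$. Each $e_\gamma\CF_\Lambda$ is a multiple of one of them, so the $\CF_\Lambda$ cannot span $\cV[\kappa]$.
\end{remark}

We now turn to the $L_V$-invariants, with $R$ arbitrary. Choose a Witt decomposition
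\[
\Lambda_V=\Lambda^0\oplus\bigoplus_{i=1}^s(O_Ev_i\oplus O_Ev_{-i}),\qquad(v_i,v_{-i})=1,
\]
where $V^0\coloneqq\Lambda^0\otimes E$ is anisotropic. For $a\in\dR^s$, let $\gamma_a\in\cB$ be the norm compatible with this decomposition such that $\gamma_a(v_{\pm i})=\pm a_i$, and $\gamma_a(v)=\frac12\val(v,v)$ on $V^0$. These norms form an apartment of the building $\cB$ \cite{BT87}. The point $o\coloneqq\gamma_0$ is special, with stabilizer $L_V$. So every point of $\cB$ is $L_V$-conjugate to some $\gamma_a$ with $a_1\geq\dots\geq a_s\geq0$.

For a partition $\lambda$ with $k\leq s$ parts, put
\[
z_\lambda\coloneqq\gamma_{(\lambda_1-\frac12,\dots,\lambda_k-\frac12,0,\dots,0)},\qquad u_i\coloneqq\varpi^{-\lambda_i}v_i,\qquad u_{-i}\coloneqq\varpi^{\lambda_i-1}v_{-i}\quad(1\leq i\leq k).
\]
Then $U_{z_\lambda}=U^+\oplus U^0\oplus U^-$, where $U^\pm$ has basis $u_{\pm1},\dots,u_{\pm k}$, and $U^0=(\Lambda^0)^\vee/\Lambda^0$ is anisotropic. If $k\leq r$, put $x_\lambda\coloneqq(u_1,\dots,u_k,0,\dots,0)\in V^r$.

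\begin{lemma}\label{le:local}
Let $z=z_\lambda$ and $U=U_z$. Let $f\in C(U^r,R)[\kappa]$ be nonzero and invariant under the stabilizer $L_z$ of $z$ in $L_V$. Suppose that $e_\gamma f=0$ whenever $d(o,\gamma)<d(o,z)$. Then $k\leq r$ and $f(x_\lambda)\neq0$.
\end{lemma}

\begin{proof}
Let $\mathsf B$ be the unipotent radical of the stabilizer of the flag $\langle u_{-1}\rangle\subset\langle u_{-1},u_{-2}\rangle\subset\dots\subset U^-$ in the unitary group of $U$. Let $\mathsf N\subseteq\mathsf B$ be the unipotent radical of the stabilizer of $U^-$. The root subgroups of $\mathsf B$ are reductions of affine root subgroups of $H_V$ that fix $z$. These also fix $o$, because $\lambda_1\geq\dots\geq\lambda_k\geq1$. Hence $f$ is $\mathsf B$-invariant.

For a line $l\subseteq U^-$, let $e_l$ restrict a function to $(l^\perp)^r$ and average it over $l^r$. If $l=\langle u_{-i}\rangle$, then $e_l=e_\gamma$, where $\gamma$ is obtained from $z$ by slightly decreasing the $i$-th coordinate. So $e_lf=0$. Every line in $U^-$ is $\mathsf B$-conjugate to such a line, so $e_lf=0$ for all $l$.

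Write $x=x^++x^0+x^-$, and take the Fourier transform in $x^-$, with dual variable $y\in(U^+)^r$. This is the usual mixed model. It turns $f$ into a function $\tilde f$ of
\[
\eta=(x^+,y)\in(U^+)^{2r}=\mathrm{Mat}_{k,2r}(\dF)
\]
with values in $C((U^0)^r,R)$. The group $K_r$ acts by $(g\tilde f)(\eta)=\omega^0(g)\tilde f(\eta g)$, where $\omega^0$ is its action on $C((U^0)^r,R)$.

In this model, $e_l$ is multiplication by the indicator function of $(l^\perp)^{2r}$. So $\tilde f$ is supported on matrices of rank $k$. The center of $\mathsf N$ is the group of skew-hermitian $k\times k$ matrices. It acts at $\eta$ through the character given by pairing with the Gram matrix of the rows of $\eta$. So $\tilde f(\eta)=0$ unless the row space $Y_\eta\subseteq\dF^{2r}$ is isotropic of dimension $k$. In particular, $k\leq r$.

Suppose that $f(x_\lambda)=0$. Put $\mathbb Y\coloneqq\langle\be_{r+1},\dots,\be_{2r}\rangle\subseteq\dF^{2r}$. We show that $\tilde f(\eta)=0$ for all $\eta$ as above, by induction on $j=\dim(Y_\eta\cap\mathbb Y)$. This will be the desired contradiction.

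The case $j=0$ means that $x^+$ has rank $k$. An isotropic subspace of $U$ that projects onto $U^+$ meets $U^0\oplus U^-$ trivially, and is therefore $\mathsf N$-conjugate to $U^+$. So $f(x)=0$ whenever $x^+$ has rank $k$, which settles this case.

Let $j\geq1$. By $I_r^0$-invariance and the Bruhat decomposition, we may assume that $Y_\eta=\langle\be_{r+1}\rangle\oplus Y'$, where $Y'$ is spanned by standard basis vectors other than $\be_1$ and $\be_{r+1}$. Put $\eta'\coloneqq\eta w_1^{-1}$. The row space of $\eta'$ is $\langle\be_1\rangle\oplus Y'$, and that of $\eta'g_b$ is $\langle\be_{r+1}-b\be_1\rangle\oplus Y'$. By induction, $\tilde f$ vanishes at $\eta'$, and at $\eta'g_b$ for $b\neq0$. Hence
\[
0=\kappa\tilde f(\eta')=(\sT\tilde f)(\eta')=\omega^0(w_1)\tilde f(\eta),
\]
and so $\tilde f(\eta)=0$.
\end{proof}

\begin{proposition}\label{pr:injective}
If $\phi\in\cS_{W_r,V}$ is nonzero, then $\phi(x_\lambda)\neq0$ for some partition $\lambda$ with at most $\min\{r,s\}$ parts.
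\end{proposition}

\begin{proof}
By Theorem \ref{th:resolution}, Lemma \ref{le:leading} applies to $\phi$. It gives a point $z$ and a nonzero function $f=n_z\phi$. Since $\phi$ is $L_V$-invariant, we may assume that $z=\gamma_a$ with $a_1\geq\dots\geq a_s\geq0$. If some $a_i$ is neither $0$ nor in $\frac12+\dZ$, then slightly decreasing it does not change $\Lambda_z$. This contradicts Lemma \ref{le:leading}(1). So $z=z_\lambda$ for some $\lambda$.

The operator $n_z$ commutes with $K_r$ and with $L_z$. So Lemma \ref{le:local} applies to $f$, and gives $k\leq r$ and $f(x_\lambda)\neq0$.

Consider the closed convex set of all $\gamma\in\cB$ with $x_\lambda\in(\Lambda_\gamma^\vee)^r$. It contains $z$. Let $\gamma$ be in this set and $L_V$-conjugate to $\gamma_{a'}$, with $a'_1\geq\dots\geq a'_s\geq0$. The module $(\Lambda_\gamma^\vee+\Lambda_V^\vee)/\Lambda_V^\vee$ has type $(\lfloor a'_i+\frac12\rfloor)_i$, and $u_1,\dots,u_k$ generate a submodule of type $\lambda$. So $a'_i\geq a_i$ for all $i$. Thus $z$ is the unique point of this convex set nearest to $o$. By Lemma \ref{le:leading}(2), $\phi-f$ vanishes at $x_\lambda$, so $\phi(x_\lambda)=f(x_\lambda)\neq0$.
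\end{proof}

\begin{lemma}\label{le:triangular}
Let $\lambda$ have at most $\min\{r,s\}$ parts. Let $\Lambda$ be a maximal integral lattice with $x_\lambda\in\Lambda^r$, and let $\mu$ be the type of $(\Lambda+\Lambda_V)/\Lambda_V$. Then $\lambda\subseteq\mu$, with equality if and only if $\Lambda$ is
\[
\Lambda_\lambda\coloneqq\Lambda^0\oplus\bigoplus_{i=1}^s(\varpi^{-\lambda_i}O_Ev_i\oplus\varpi^{\lambda_i}O_Ev_{-i}).
\]
\end{lemma}

\begin{proof}
The vectors $u_1,\dots,u_k$ generate a submodule of type $\lambda$, so $\lambda\subseteq\mu$. If $\mu=\lambda$, then $\Lambda\subseteq\Lambda_V+\sum_{i=1}^kO_Eu_i$. Since $\Lambda$ also pairs integrally with $u_1,\dots,u_k$, it is contained in $\Lambda_\lambda$. The two are equal by maximality. The converse is clear.
\end{proof}

\section{Consequences for the theta correspondence}

In this section, we deduce the remaining theorems of the introduction.

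\begin{proof}[Proof of Theorem \ref{th:depth}]
Take $\delta=0$ and $\alpha=x-\nu/2$. For $y\in\cB_0(V)$, the lattice \eqref{eq:A} is
\[
A_{x,y}=\cL^+(x+\tfrac{\nu+c}2,y).
\]
The map $\xi\mapsto\xi^*$ is a symplectic isomorphism $\Hom_D(W,V)\to\Hom_D(V,W)$ that commutes with $G\times H$. By \eqref{eq:adjoint}, it carries $A_{x,y}$ to $\cL^+(y+\frac{\nu+c}2,x)$, which is the lattice obtained by exchanging $V$ and $W$. By Lemma \ref{le:A}(2), the two lifts of this lattice to the Heisenberg group agree. Applying Theorem \ref{th:resolution} to each group in turn, we get
\[
\sum_x\cV^{G_{x,\nu+}}=\sum_{x,y}\cV^{A_{x,y}}=\sum_y\cV^{H_{y,\nu+}}.
\]
Taking invariants under a compact group is exact over $\dC$. So the image of this space in $\pi\boxtimes\pi'$ equals both $\sum_x\pi^{G_{x,\nu+}}\otimes\pi'$ and $\sum_y\pi\otimes\pi'^{H_{y,\nu+}}$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:theta}]
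For every $q$, \cite[Theorem 6.2(2)]{Liu22} proves this isomorphism, and its analogue for all $r$ and all $V$ of even dimension, under a single hypothesis. The hypothesis is that $\CF_{\Lambda_V^r}$ generates the complex representation $\cV[\kappa]$ of $H_V$ \cite[Assumption 3.3]{Liu22}. All maximal integral lattices are $H_V$-conjugate, so this is Proposition \ref{pr:span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\lambda$ and $\mu$ range over the partitions with at most $\min\{r,s\}$ parts. Elements of $\cV$ have compact support, so $\phi\mapsto(\phi(x_\lambda))_\lambda$ defines a map $\cS_{W_r,V}\to\bigoplus_\lambda R$. It is injective by Proposition \ref{pr:injective}. By Lemma \ref{le:triangular}, $\phi_\mu(x_\lambda)=0$ unless $\lambda\subseteq\mu$, and $\phi_\mu(x_\mu)=1$. So the $\phi_\mu$ map to a basis of $\bigoplus_\lambda R$. This proves (1).

For (2), spanning is Proposition \ref{pr:span}. Suppose that $r\geq s$ and that there is a nontrivial linear relation among the $\CF_{\Lambda^r}$. Choose a lattice $\Lambda$ occurring in it for which $(\Lambda+\Lambda_V)/\Lambda_V$ has maximal length. After translating by $L_V$, we may assume that $\Lambda=\Lambda_\lambda$ for some $\lambda$. By Lemma \ref{le:triangular}, this is the only lattice in the relation that contributes at $x_\lambda$. So its coefficient is zero, a contradiction.

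For (3), the annihilator of $\cS_{W_r,V}$ in the commutative algebra $\cH^\epsilon_{W_r}\otimes\cH_V$ is $\cI_{W_r,V}$ for every $q$, by \cite[Theorem 1.1(1)]{Liu22}. By (1), the module is cyclic with generator $\CF_{\Lambda_V^r}$. It is therefore free of rank one over the quotient by $\cI_{W_r,V}$.
\end{proof}

\end{document}
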